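\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\sub}{\subset}
\newcommand{\lga}{\longrightarrow}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[One-relator products and proper $3$-realizability]
{Subgroups of one-relator groups, one-relator products and proper
$3$-realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which finite $2$-complexes have a universal cover with the proper homotopy
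type of a $3$-manifold? After wedging with a $2$-sphere, this is known to
happen whenever the fundamental group is a one-relator group. We show that
it happens, with no sphere added, whenever the fundamental group embeds in a
one-relator group, and that the $3$-manifold can be taken to be the
universal cover of a compact one. The same holds for every group of
telescopic type. We prove that this class of groups is closed under
amalgamated products and HNN-extensions over finitely generated virtually
free groups, and under torsion-free one-relator products of freely
indecomposable, locally indicable factors.
\end{abstract}

\maketitle

\section{Introduction}

Lasheras \cite{La00} asked which finitely presented groups $G$ are
\emph{properly $3$-realizable}, meaning that some finite $2$-complex $K$
with $\pi_1(K)\cong G$ has a universal cover $\tilde K$ with the proper
homotopy type of a $3$-manifold (with boundary). For such a group any other
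finite $2$-complex will do, provided it is first wedged with a $2$-sphere
\cite[Prop.~1.3]{ACLQ}. Not all groups have this property \cite{FLR}. A
sufficient condition \cite{La05,LR}, conjectured in \cite{FLR} to be
necessary, is that $G$ be of \emph{telescopic type}: each of its ends is
semistable and has a pro-(finitely generated free) fundamental pro-group
(see \S\ref{appendix}).

C\'ardenas, Lasheras, Quintero and Repov\v s \cite[Thm.~1.1]{CLQR09} proved
proper $3$-realizability for the finitely generated one-relator groups
having finitely many ends. Lasheras and Roy \cite{LR} removed the
restriction on the ends, and extended the result to a class of presentations
satisfying the Freiheitssatz which includes the staggered ones. Proper
$3$-realizability is also preserved by amalgamated products and
HNN-extensions over finite groups \cite{CLQR07}. We prove the following.

\begin{theorem}\label{main}
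Let $G$ be a group of one of the following kinds:
\begin{itemize}
\item[(a)] a finitely generated subgroup of a one-relator group;
\item[(b)] the fundamental group of a finite graph of groups with vertex
groups of telescopic type and finitely generated virtually free edge groups;
\item[(c)] a one-relator product $(A*B)/\ncl{r}$, where $A$ and $B$ are
locally indicable, freely indecomposable and of telescopic type, and $r$ is
neither a proper power nor conjugate into $A$ or $B$.
\end{itemize}
Then $G$ is of telescopic type. Moreover, for \emph{every} finite
$2$-complex $K$ with $\pi_1(K)\cong G$, the universal cover $\tilde K$ is
proper homotopy equivalent to the universal cover of a compact $3$-manifold.
In particular, $G$ is properly $3$-realizable.
\end{theorem}

Here a group is \emph{locally indicable} if each of its non-trivial finitely
generated subgroups maps onto $\Z$. For infinite $G$, the compact
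$3$-manifold can be chosen from a fixed list of nineteen.

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), $G$ is finitely presented because one-relator groups are
coherent, by the theorem of Jaikin-Zapirain and Linton \cite{JL}. It is then
of telescopic type by Corollary \ref{onerel}. The same conclusion is
Proposition \ref{comb} in case (b) and Proposition \ref{product} in case
(c). The assertion about $\tilde K$ is proved for all groups of telescopic
type in Proposition \ref{nosphere}.
\end{proof}

\begin{remark}
The groups in Theorem \ref{main} are semistable at infinity, so that
$H^2(G;\Z G)$ is free abelian \cite{GM}. In cases (a) and (b) we take
semistability from the combination theorem of Mihalik and Tschantz
\cite{MT}, and what we add is the freeness of the fundamental pro-groups. In
case (c), an induction in the style of Magnus would pass through subgroups
of $A$ and $B$ which need not be finitely presented, so we prove both
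properties directly. We know of no earlier proof of semistability for these
groups.
\end{remark}

The factors in (c) may be, for instance, free abelian groups of finite rank,
closed orientable surface groups, or direct products of two infinite
finitely presented locally indicable groups (see \cite[\S5]{CLQRoy}). The
edge groups in (b) cannot be arbitrary finitely presented groups. Indeed,
every right-angled Coxeter group is built from finite groups by amalgamating
over finitely presented subgroups, and some of these groups are not properly
$3$-realizable \cite{FLR}.

The next statement was conjectured in the introduction of \cite{CLQR09}.

\begin{corollary}\label{sphereconj}
If $K_P$ is the standard $2$-complex of a finite one-relator presentation
$P$, then $\tilde K_P$ itself has the proper homotopy type of a
$3$-manifold.
\end{corollary}

When the group is torsion-free, C\'ardenas, Lasheras and Quintero \cite{CLQ}
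have shown that $\tilde K_P$ is properly aspherical at infinity. This is the
essential point of Corollary \ref{sphereconj} in that case, for which we
claim no novelty.

We have not been able to remove all the restrictions in (c), and we propose
the following.

\begin{conjecture}
Theorem \ref{main}(c) remains true when the factors are freely decomposable
or the relator is a proper power.
\end{conjecture}

If the relator is not a proper power then only semistability is missing, by
Lemma \ref{productF}.

\section{Splittings over virtually free groups and their structure at
infinity}\label{splittings}

In this section we deal with cases (a) and (b). Our conventions on
complexes, and the known facts (A1)--(A5) used below, are collected in
\S\ref{appendix}. For a finite subcomplex $C\sub X$, we write $X\ominus C$
for the largest subcomplex of $X$ disjoint from $C$.

Deleting a compact set from a space glued together along trees disconnects
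those trees; in \cite{CLQR09} this is handled by altering the complex. We
shall instead delete only open $2$-cells, which leaves every tree intact. If
$S$ is a finite set of $2$-cells and $Y$ is a subcomplex, $Y-S$ denotes $Y$
with the interiors of the cells of $S$ removed.

\begin{definition}
A connected complex $X$ has \emph{property} (F) if every finite set $S$ of
$2$-cells lies in a finite set $S'$ of $2$-cells such that
$\pi_1(X-S')\lga\pi_1(X-S)$ factors through a finitely generated free group.
\end{definition}

We shall use the following observation twice. Suppose that a homomorphism is
defined on a free product of finitely many groups, and that its restriction
to each of them factors through a finitely generated free group. Then the
homomorphism itself factors through the free product of those free groups.

\begin{lemma}\label{equiv}
For a connected complex $X$ the following are equivalent.
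\begin{itemize}
\item[(i)] $X$ has property {\rm(F)}.
\item[(ii)] Every finite subcomplex $C$ lies in a finite subcomplex $D$ such
that, for each component $U$ of $X\ominus D$, the map
$\pi_1(U)\lga\pi_1(X\ominus C)$ (based in $U$) factors through a finitely
generated free group.
\item[(iii)] For each proper ray $\omega$, the tower
$pro\text{-}\pi_1(X,\omega)$ is pro-isomorphic to a tower of finitely
generated free groups.
\end{itemize}
\end{lemma}

\begin{proof}
For a finite subcomplex $C$, let $S(C)$ be the finite set of $2$-cells not
in $X\ominus C$. The complex $X-S(C)$ is obtained from $X\ominus C$, which
has finitely many components, by adding finitely many vertices and edges.
Hence $\pi_1(X-S(C))$ is the free product of the fundamental groups of these
components and a finitely generated free group.

(i)$\Rightarrow$(ii). Apply (F) to $S=S(C)$, and let $D$ contain $C$ and the
cells of $S'$. Let $V$ be the component of $X\ominus C$ containing $U$. Then
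$\pi_1(U)\lga\pi_1(V)$ is the composite
\[
\pi_1(U)\lga\pi_1(X-S')\lga\pi_1(X-S)\lga\pi_1(V),
\]
where the last map is the retraction onto a free factor.

(ii)$\Rightarrow$(i). Given $S$, let $C$ contain its cells, choose $D$ by
(ii) and put $S'=S(D)$. Since $X\ominus C\sub X-S$, the observation above
applies to $\pi_1(X-S')\lga\pi_1(X-S)$.

(ii)$\Leftrightarrow$(iii). A tower $\{A_n\}$ is pro-isomorphic to a tower
of finitely generated free groups if and only if, for each $i$, some bonding
map $A_j\lga A_i$ factors through such a group. So (ii) implies (iii).
Suppose that (ii) fails for $C$, and take an exhaustion
$C\sub D_1\sub D_2\sub\cdots$ by finite subcomplexes. Each $X\ominus D_n$
has a component violating (ii), and the component of $X\ominus D_{n-1}$
containing it violates (ii) too. K\"onig's lemma gives a nested sequence
$U_1\supset U_2\supset\cdots$ of such components. A ray $\omega$ with
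$\omega([n,\infty))\sub U_n$ is proper and violates (iii).
\end{proof}

\begin{lemma}\label{glue}
Let $X$ be a connected complex, and let $Y_v\sub X$ be simply connected
subcomplexes with property {\rm(F)}, no two of which share a $2$-cell.
Suppose that, for every finite set $S$ of $2$-cells, $\pi_1(X-S)$ is the
free product of a finitely generated free group and the groups
$\pi_1(Y_v-S)$, each embedded by inclusion and a change of base point. Then
$X$ has property {\rm(F)}.
\end{lemma}

\begin{proof}
Given $S$, only finitely many $Y_v$ contain a cell of $S$. In each of these,
enlarge $S\cap Y_v$ to a set $S'_v$ as in (F). Put
$S'=S\cup\bigcup_v S'_v$. For the remaining $v$ we have $\pi_1(Y_v-S')=1$,
so the observation above applies to $\pi_1(X-S')\lga\pi_1(X-S)$.
\end{proof}

\begin{proposition}\label{comb}
Let $G$ be the fundamental group of a finite graph of groups with finitely
presented vertex groups and finitely generated virtually free edge groups.
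If the vertex groups are of telescopic type, then so is $G$. The converse
holds when the edge groups are finite.
\end{proposition}

\begin{proof}
Let $T$ be the Bass--Serre tree, with stabilizers $G_v$ and $G_e$. All the
choices below are made for orbit representatives and then transported by
$G$. By \cite{KPS}, each $G_e$ acts properly, cocompactly and without
inversions on a locally finite tree $T_e$. We take $T_e$ to be a point if
$G_e$ is finite.

For a vertex $v$, form the disjoint union of a locally finite Cayley graph
of $G_v$ and the trees $T_e$ with $e$ incident to $v$. The group $G_v$ acts
on this graph properly and cocompactly. Add finitely many free orbits of
edges to make it connected, and attach a $2$-cell along each closed edge
path of length at most $N$. Since $G_v$ is finitely presented, the resulting
complex $X_v$ is simply connected for large $N$.

For each edge $e=[v,w]$ of $T$, identify the copies of $T_e$ in $X_v$ and
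$X_w$. This gives a complex $X$ on which $G$ acts properly and cocompactly.
For any finite set $S$ of $2$-cells, $X-S$ consists of the connected
complexes $X_v-S$, glued along disjoint trees in the pattern of $T$. By Van
Kampen's theorem and passage to the limit over finite subtrees of $T$,
\[
\pi_1(X-S)\cong \mathop{\ast}_{v}\,\pi_1(X_v-S).
\]
In particular $X$ is simply connected. By (A1), we may use $X$ and $X_v$ to
decide whether $G$ and $G_v$ are of telescopic type.

If every $G_v$ is of telescopic type, then $X$ has property (F) by Lemmas
\ref{equiv} and \ref{glue}, and $G$ is semistable by (A2). So $G$ is of
telescopic type.

Suppose now that the edge groups are finite. Then $X$ is obtained from $X_v$
by attaching simply connected branches, each at a single vertex. Let $C$ be
a connected finite subcomplex meeting $X_v$. A branch whose attaching vertex
is not in $C$ misses $C$. So the component of $X\ominus C$ containing a
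component $U$ of $X_v\ominus(C\cap X_v)$ is $U$ with whole branches
attached, and it has the same fundamental group as $U$. Thus
$pro\text{-}\pi_1(X_v,\omega)\cong pro\text{-}\pi_1(X,\omega)$ for every
proper ray $\omega$ in $X_v$, which gives the converse.
\end{proof}

Let $\mathcal H$ be the class of groups, not necessarily finitely generated,
all of whose finitely presented subgroups are of telescopic type. It
contains the finite groups and is closed under taking subgroups.

\begin{proposition}\label{hered}
Let $\Gamma$ act without inversions on a tree $T$. If the vertex stabilizers
lie in $\mathcal H$ and the edge stabilizers are virtually free (of any
rank), then $\Gamma\in\mathcal H$.
\end{proposition}

\begin{proof}
We use Dunwoody's tracks \cite{Du}. Let $G\le\Gamma$ be finitely presented,
and let $L$ be a finite simplicial $2$-complex with $\pi_1(L)=G$. Choose a
$G$-equivariant map $\tilde L\lga T$ which sends vertices to vertices and
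edges to reduced paths, in such a way that the preimage of the set of
midpoints of edges of $T$ meets each triangle in disjoint arcs joining
distinct sides. This preimage projects to a finite two-sided graph in $L$,
whose components are the tracks. Cutting along them displays $L$ as a finite
graph of compact polyhedra. The image in $G$ of the fundamental group of a
track fixes an edge of $T$, and that of a complementary piece fixes a
vertex.

The image of the fundamental group of a track is thus finitely generated and
virtually free, hence finitely presented. So the kernel is normally
generated by finitely many loops. Attach $2$-cells along these loops, both
to the track and to its two copies in the adjacent pieces. The new graph of
spaces still has fundamental group $G$, because the loops were
null-homotopic in $L$. The fundamental group of each new edge space injects
into $G$, and hence into those of the adjacent vertex spaces.

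We have obtained a decomposition of $G$ as a finite graph of groups with
finitely generated virtually free edge groups. Its vertex groups are
fundamental groups of compact polyhedra, they inject into $G$, and they fix
vertices of $T$. They are therefore of telescopic type, and Proposition
\ref{comb} applies.
\end{proof}

\begin{corollary}\label{onerel}
Every one-relator group lies in $\mathcal H$.
\end{corollary}

\begin{proof}
We allow infinitely many generators, and use induction on the length of the
cyclically reduced relator $r$. If $r$ involves at most one generator, the
group is a free product of cyclic groups, and acts on a tree with finite
stabilizers. Otherwise, by the Magnus--Moldavanski\u\i\ construction
\cite[\S IV.5]{LS}, it embeds in an HNN-extension whose associated subgroups
are free and whose base is a one-relator group with relator shorter than
$r$. In both cases Proposition \ref{hered} applies.
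\end{proof}

\section{Proof of the telescopic property for one-relator
products}\label{products}

This section is devoted to the following statement, which we prove in four
steps.

\begin{proposition}\label{product}
Let $A$ and $B$ be locally indicable, freely indecomposable groups of
telescopic type. If $r\in A*B$ is neither a proper power nor conjugate into
a factor, then $G=(A*B)/\ncl{r}$ is of telescopic type.
\end{proposition}

\noindent{\bf 1. The universal cover.}
For the moment, let $A$ and $B$ be any finitely presented locally indicable
groups, and let $r$ be as above. After conjugating, we may write
$r=a_1b_1\cdots a_kb_k$ with $k\ge1$, $1\ne a_i\in A$ and $1\ne b_i\in B$.
We need three theorems of Howie, the first of which is also due to
Brodski\u\i\ and to Short:
\begin{itemize}
\item[(H1)] $A$ and $B$ inject into $G$ \cite[Thm.~4.3]{Ho81};
\item[(H2)] $G$ is locally indicable \cite[Thm.~4.2]{Ho82};
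\item[(H3)] no proper non-empty string of consecutive syllables of the
cyclic word $r$ represents $1\in G$ \cite[\S3]{Ho82} (see also
\cite[Thm.~3.1]{Li2}).
\end{itemize}
Let $K_A$ and $K_B$ be finite presentation complexes for $A$ and $B$. We use
a complex $K=Y\cup e\cup\alpha$ with $\pi_1(K)=G$, where $e$ is an edge and
$\alpha$ is a $2$-cell attached along $r$. There are two models:
\begin{itemize}
\item[(I)] $Y=K_A\sqcup K_B$, and $e$ joins the two base points;
\item[(II)] if $B=\langle t\rangle\cong\Z$, we may instead take $Y=K_A$,
with $e$ a loop representing $t$.
\end{itemize}
Put $X=\tilde K$. We call the components of the preimage of $Y$
\emph{sheets}. They contain all the vertices of $X$, and by (H1) they are
copies of $\tilde K_A$ or $\tilde K_B$. The remaining cells are the
\emph{$e$-edges} $e_g=g\tilde e$ and the \emph{$\alpha$-cells}
$\alpha_g=g\tilde\alpha$, for $g\in G$.

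The boundary path of $\tilde\alpha$ crosses no $e$-edge twice. In model (I)
the edges crossed are indexed by the prefixes of $r$, which are distinct in
$G$ by (H3). In model (II), substitute $t=xy$. This presents
$G*\langle x\rangle$ as a one-relator product of the locally indicable
groups $A*\langle x\rangle$ and $\langle y\rangle$, in which each letter
$t^{\pm1}$ of $r$ contributes a separate syllable $y^{\pm1}$. Two crossings
of the same edge would give two distinct positions of the new cyclic word at
which the prefixes represent the same element, again contradicting (H3).

So there is a finite non-empty set $\Phi\sub G$ such that $\alpha_g$ crosses
each of the edges $e_{g\varphi}$, $\varphi\in\Phi$, exactly once, and
crosses no other $e$-edge.

\medskip
\noindent{\bf 2. A finiteness property of unique products.}
For finite subsets $U$ and $\Psi$ of a group, let $\partial_\Psi U$ be the
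set of elements having exactly one expression $u\psi$ with $u\in U$ and
$\psi\in\Psi$. If $U$ indexes a set of $\alpha$-cells, then
$\partial_\Phi U$ indexes the $e$-edges crossed by exactly one of them.
Dually, if $U$ indexes a set of $e$-edges, then $\partial_{\Phi^{-1}}U$
indexes the $\alpha$-cells crossing exactly one of them.

Part (i) of the next lemma is the classical unique product property, whose
proof goes back to Higman \cite{Hi}. Part (ii) will be applied to $\Phi$ in
Step 3 and to $\Phi^{-1}$ in Step 4.

\begin{lemma}\label{hull}
Let $\Psi$ be a finite non-empty subset of a locally indicable group
$\Gamma$.
\begin{itemize}
\item[(i)] If $U\sub\Gamma$ is finite and non-empty, then
$\partial_\Psi U\neq\emptyset$.
\item[(ii)] For each finite $E\sub\Gamma$, there are only finitely many
finite sets $U\sub\Gamma$ with $\partial_\Psi U\sub E$.
\end{itemize}
\end{lemma}

\begin{proof}
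We use induction on $|\Psi|$, for all $\Gamma$ at once. The case $|\Psi|=1$
is clear. Let $|\Psi|\ge2$. Since
$\partial_{\Psi g}U=(\partial_\Psi U)g$, we may assume that $1\in\Psi$.

Suppose first that $\Psi$ generates $\Gamma$, and choose an epimorphism
$\chi:\Gamma\lga\Z$. It is not constant on $\Psi$. Let $p$ and $q$ be its
largest and smallest values there, and put
$\Psi^+=\Psi\cap\chi^{-1}(p)$, a proper subset of $\Psi$. Write $U_j$ and
$U_{>j}$ for the parts of $U$ on which $\chi=j$ and $\chi>j$. If
$u\psi\in U_j\Psi^+$, with $u\in U$ and $\psi\in\Psi$, then either
$u\in U_{>j}$, or else $u\in U_j$ and $\psi\in\Psi^+$. Hence
\begin{equation}\label{levels}
\partial_{\Psi^+}U_j\ \sub\ \partial_\Psi U\,\cup\,U_{>j}\Psi .
\end{equation}
Let $U\neq\emptyset$, and let $j$ be the largest value of $\chi$ on $U$. By
induction and \eqref{levels},
$\emptyset\ne\partial_{\Psi^+}U_j\sub\partial_\Psi U$. This proves (i).

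If $\partial_\Psi U\sub E$, it also shows that $\max\chi(U)+p\in\chi(E)$.
Replacing $\chi$ by $-\chi$ gives $\min\chi(U)+q\in\chi(E)$. So $\chi(U)$
lies in a finite interval which does not depend on $U$. By \eqref{levels}
and (ii) for $\Psi^+$, each choice of $U_{>j}$ leaves only finitely many
choices for $U_j$. Descending through the interval, we obtain (ii).

In general, let $H=\langle\Psi\rangle$. For each left coset we have
$\partial_\Psi(U\cap gH)=(\partial_\Psi U)\cap gH$, and $\partial_\Psi$
commutes with left translations. So (i) follows from the case above.
Moreover, if $\partial_\Psi U\sub E$, then by (i) $U$ meets only the
finitely many cosets which meet $E$. In each of them there are finitely many
choices for $U\cap gH$, and (ii) follows.
\end{proof}

\noindent{\bf 3. Freeness at infinity.}
The free product decomposition obtained in the next proof is related to the
theorem of Cohen and Lyndon \cite{CL}, and to its extensions to one-relator
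products by Edjvet and Howie \cite{EH} and by Linton \cite[Thm.~3.1]{Li1}.
Collapsing $2$-cells through extremal edges is also a familiar device in
this theory. We need the finiteness in Lemma \ref{hull}(ii) in order to
collapse onto a fixed subcomplex.

\begin{lemma}\label{productF}
If the sheets have property {\rm(F)}, then so does $X$.
\end{lemma}

\begin{proof}
A \emph{block} is a connected subcomplex of $X$ which is a union of finitely
many sheets, $e$-edges and $\alpha$-cells. Every finite subcomplex lies in a
block. Call a block $Q$ \emph{saturated} if, for each finite non-empty set
of $\alpha$-cells not in $Q$, some $e$-edge not in $Q$ is crossed by exactly
one of them.

We claim that every block $Q_0$ lies in a saturated block. Let $E\sub G$
index the $e$-edges of $Q_0$, and write $\partial=\partial_\Phi$. The finite
sets $U$ with $\partial U\sub E$ form a finite family, by Lemma
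\ref{hull}(ii). This family is closed under unions, as
$\partial(U\cup U')\sub\partial U\cup\partial U'$. Let $U^*$ be its largest
member; it contains the indices of the $\alpha$-cells of $Q_0$. Let $Q$ be
the union of $Q_0$, the closed cells $\alpha_u$ with $u\in U^*$, and the
sheets which these cells meet.

If $Q$ had a component not containing $Q_0$, its $\alpha$-cells would be
indexed by a non-empty set $U'$ with
$\partial U'\sub\partial U^*-E=\emptyset$. This contradicts Lemma
\ref{hull}(i), so $Q$ is a block. Now let $U$ be finite, non-empty and
disjoint from $U^*$. By maximality there is some
$g\in\partial(U\cup U^*)-E$. The only cell of $U\cup U^*$ crossing $e_g$ is
not in $U^*$, for otherwise $g\in\partial U^*\sub E$. So $e_g$ is not in
$Q$, and it is crossed by exactly one cell of $U$. This proves the claim.

Let $Q$ be saturated, let $S$ be a finite set of $2$-cells of $Q$, and let
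$Q'\supset Q$ be a block. We can collapse the $\alpha$-cells of $Q'$ not in
$Q$, one at a time, through $e$-edges not in $Q$. What remains is $Q$
together with finitely many further sheets and $e$-edges. As sheets are
simply connected,
\begin{equation}\label{blocks}
\pi_1(Q'-S)\cong\pi_1(Q-S)*F,
\end{equation}
where $F$ is a free group which does not depend on $S$. Taking $S=\emptyset$
and letting $Q'$ exhaust $X$, we see that $\pi_1(Q)$ injects into
$\pi_1(X)=1$. So saturated blocks are simply connected, and $F=1$ in
\eqref{blocks} whenever $Q'$ is saturated too. Exhausting $X$ by saturated
blocks, we conclude that $\pi_1(Q-S)\lga\pi_1(X-S)$ is an isomorphism.

Finally, by Lemma \ref{hull}(i), all the $\alpha$-cells of $Q-S$ can be
collapsed through $e$-edges. This leaves the complexes $Y_v-S$, for the
sheets $Y_v\sub Q$, joined by finitely many edges. Hence $\pi_1(X-S)$ is the
free product of a finitely generated free group and the groups
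$\pi_1(Y_v-S)$; the sheets outside $Q$ contribute trivial factors. Every
finite set $S$ lies in some saturated block, so Lemma \ref{glue} applies.
\end{proof}

\noindent{\bf 4. Semistability.}
We first restate the Mittag-Leffler condition in terms of covering spaces.

\begin{lemma}\label{sections}
A $1$-ended connected complex $Z$ is semistable if and only if every finite
subcomplex $C$ lies in a finite subcomplex $D$ with the following property.
For each covering space of $Z\ominus C$, and each section $s$ of it defined
outside a compact set, there is a section over $Z\ominus D$ which agrees
with $s$ outside a compact set.
\end{lemma}

\begin{proof}
Choose an exhaustion $C_1\sub C_2\sub\cdots$ with each $Z_n=Z\ominus C_n$
connected. Semistability says that for each $i$ there is $j\ge i$ such that,
for all $k\ge j$ and $x\in Z_k$, the groups $\pi_1(Z_k,x)$ and
$\pi_1(Z_j,x)$ have the same image in $\pi_1(Z_i,x)$. Given a covering of
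$Z_i$, its sections over $Z_n$ ($i\le n\le k$) correspond to the points of
the fibre over $x$ fixed by the image of $\pi_1(Z_n,x)$. So if the two
images agree, every section over $Z_k$ extends over $Z_j$. Taking
$C_i\supset C$ and $D=C_j$ gives one implication.

Conversely, take $C=C_i$ and $C_j\supset D$. Let $k\ge j$, and let $H$ be
the image of $\pi_1(Z_k,x)$. The connected covering of $Z_i$ associated with
$H$ has a section over $Z_k$ through its base point. By hypothesis some
section over $Z_j$ agrees with it at a point, and hence on all of $Z_k$. So
the image of $\pi_1(Z_j,x)$ fixes the base point, that is, it lies in $H$.
\end{proof}

\begin{lemma}\label{productS}
If the sheets are $1$-ended and semistable, then so is $X$.
\end{lemma}

\begin{proof}
Colour the vertices of $X$ with two colours, so that only finitely many
edges have endpoints of different colours. Only finitely many sheets contain
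such an edge, and sheets are $1$-ended. So after recolouring finitely many
vertices, each sheet has a single colour. Let the finite set $U$ index the
$e$-edges whose endpoints now have different colours. No closed path crosses
such edges exactly once, so $\partial_{\Phi^{-1}}U=\emptyset$. By Lemma
\ref{hull}(i), $U=\emptyset$ and the new colouring is constant. As $X$ is
not compact, it is $1$-ended.

We now check the condition of Lemma \ref{sections}. Let $C\sub X$ be a
finite subcomplex. For each of the finitely many sheets $Y_v$ meeting $C$,
let $D_v\sub Y_v$ be given by that lemma applied to $C\cap Y_v$. Put
$C'=C\cup\bigcup_v D_v$, and let the finite set $E$ index the closed
$\alpha$-cells meeting $C'$. By Lemma \ref{hull}(ii), there is a finite
subcomplex $D\supset C'$ which contains $e_u$ whenever $u$ belongs to a
finite set $U$ with $\partial_{\Phi^{-1}}U\sub E$.

Consider a covering of $X\ominus C$ and a section $s$ defined outside a
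compact set. For each sheet $Y_v$ there is a section $s_v$ over
$Y_v\cap(X\ominus C')$ which agrees with $s$ outside a compact set. If $Y_v$
meets $C$, this holds by the choice of $D_v$. If not, it holds because $Y_v$
is simply connected and $1$-ended. For all but finitely many sheets, $s_v$
is just the restriction of $s$. The sections $s_v$ therefore select a lift
of each vertex of $X\ominus C'$, and this is the lift given by $s$ with
finitely many exceptions.

Call an $e$-edge of $X\ominus C'$ \emph{bad} if none of its lifts joins the
selected lifts of its endpoints. The bad edges are indexed by a finite set
$U$. If $g\notin E$, then $\alpha_g\sub X\ominus C'$, so every lift of the
boundary path of $\alpha_g$ is closed. That path cannot cross exactly one
bad edge: the rest of the path would lift to a path between the selected
lifts of the endpoints of that edge, and so would the edge itself. Hence
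$\partial_{\Phi^{-1}}U\sub E$, and all the bad edges lie in $D$.

The sections $s_v$ thus fit together over the $1$-skeleton of $X\ominus D$.
A section of a covering over the $1$-skeleton extends over the $2$-cells,
and this gives the required section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
The groups $A$ and $B$ are non-trivial, torsion-free and freely
indecomposable. By Stallings' theorem, each is $1$-ended or infinite cyclic.
If both are cyclic, then $G$ is a one-relator group and Corollary
\ref{onerel} applies. Otherwise we may assume that $A$ is $1$-ended. We use
model (I) if $B$ is $1$-ended, and model (II) if $B\cong\Z$. In either case
the sheets are $1$-ended, semistable and have property (F). Lemmas
\ref{productF}, \ref{productS} and \ref{equiv} finish the proof.
\end{proof}

\section{Proof that the $2$-sphere can be omitted}\label{sphere}

It remains to prove the following statement, which takes three steps.

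\begin{proposition}\label{nosphere}
Let $K$ be a finite connected $2$-complex whose fundamental group $G$ is of
telescopic type. Then $\tilde K$ is proper homotopy equivalent to the
universal cover of a compact $3$-manifold. If $G$ is infinite, this manifold
can be taken from a fixed list of nineteen.
\end{proposition}

\noindent{\bf 1. The case $\pi_2(K)\ne0$.}
Here the universal cover already contains enough spheres to absorb the new
ones, and no hypothesis at infinity is needed.

\begin{lemma}\label{absorb}
Let $K$ be any finite connected $2$-complex with $G=\pi_1(K)$ infinite and
$\pi_2(K)\neq0$. Then $\tilde K$ and $\widetilde{K\vee S^2}$ are proper
homotopy equivalent.
\end{lemma}

\begin{proof}
Put $X=\tilde K$, with base vertex $x_0$. Since $H_2(X)\ne0$, there is a
cellular $2$-cycle $z$ whose coefficients have greatest common divisor $1$.
Represent it by a based cellular map $S^2\lga X$, with image in a finite
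connected subcomplex $Q_0$. Choose a finite connected subcomplex
$Q\supset Q_0$ such that $\pi_1(Q_0)\lga\pi_1(Q)$ is trivial, and put
$\Lambda=\Z\pi_1(Q)$. Then $Q_0$ lifts homeomorphically to $\tilde Q$. The
corresponding lift $\tilde z$ of $z$ is an integer combination, with the
same coefficients, of distinct members of a $\Lambda$-basis of
$C_2(\tilde Q)$. So there is a $\Lambda$-linear map
$\phi:C_2(\tilde Q)\lga\Lambda$ with $\phi(\tilde z)=1$.

Let $R=(Q\cup_z e^3)\vee S^2$, and let $\sigma\in\pi_2(R)$ be the class of
the added sphere. Define $f:Q\lga R$ by altering the inclusion, on the
interiors of the $2$-cells, by the cochain $c\mapsto\phi(c)\sigma$. Then $f$
induces an isomorphism on $\pi_1$. On the universal covers it induces
\[
H_2(\tilde Q)\lga H_2(\tilde R)=
\big(H_2(\tilde Q)/\Lambda\tilde z\big)\oplus\Lambda,
\qquad c\longmapsto([c],\phi(c)).
\]
Since $\phi(\tilde z)=1$, this is an isomorphism. For the same reason
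$\lambda\mapsto\lambda\tilde z$ is injective, so $H_3(\tilde R)=0$. Hence
$f$ is a homotopy equivalence. As it is the identity on $Q^1$, it is a
homotopy equivalence relative to $Q^1$ \cite[Prop.~0.19]{Ha}.

Choose a maximal family of pairwise disjoint translates $g_iQ$, and apply
$f$ on each of them. The rest of $X$ meets these translates only in their
$1$-skeleta, and the homotopies are supported on a locally finite family of
compact sets. Let $X'$ be $X$ with a $3$-cell attached along each $g_iz$. We
obtain a proper homotopy equivalence, relative to $X^1$, from $X$ to $X'$
with one sphere attached at each point of the family
$\mathcal A=(g_ix_0)_i$. Consequently $\widetilde{K\vee S^2}$ is proper
homotopy equivalent to $X'$ with one sphere attached at each point of the
family $\mathcal B=\mathcal A\sqcup(gx_0)_{g\in G}$.

We compare these two spaces as in the classification of spherical objects
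\cite[Prop.~II.4.5]{BQ}. Choose an exhaustion
$\emptyset=C_0\sub C_1\sub\cdots$ of $X$ such that all the components of
each $X\ominus C_n$ are unbounded. By maximality, every vertex is within a
bounded distance of $\mathcal A$. So each of these components contains
infinitely many members of both families. Enumerate the two families, and
take from each of them in turn its first unmatched member $x$. Let $n$ be
largest with $x\notin C_n$, and match $x$ with an unmatched member of the
other family, joined to $x$ by a path in $X\ominus C_n$.

This produces a bijection $\mathcal A\lga\mathcal B$. The paths form a
locally finite family, since a path meets $C_m$ only if the member $x$ from
which it starts lies in $C_m$. Sliding the spheres along these paths gives
the required proper homotopy equivalence.
\end{proof}

\noindent{\bf 2. The case $\pi_2(K)=0$.}
We deduce asphericity at infinity from property (F) alone; for one-relator
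presentations compare \cite{CLQ}. The argument with the augmentation ideal
is classical (see \cite{St}).

\begin{lemma}\label{aspherical}
Let $X$ and $X'$ be contractible $2$-complexes with property {\rm(F)}. Then
every proper $2$-equivalence $f:X\lga X'$ is a proper homotopy equivalence.
\end{lemma}

\begin{proof}
Let $C\sub D\sub X$ be as in Lemma \ref{equiv}(ii). We claim that every map
$S^2\lga X\ominus D$ is null-homotopic in $X\ominus C$. Let $U\sub V$ be the
components of $X\ominus D$ and $X\ominus C$ containing its image. As
subgroups of free groups are free, $\pi_1(U)\lga\pi_1(V)$ factors through an
epimorphism onto a free group $F$. Let $\hat U$ be the associated regular
covering of $U$. The inclusion $U\sub V$ lifts to a map
$\hat U\lga\tilde V$.

Let $I\sub\Z F$ be the augmentation ideal. Then $\bigcap_n I^n=0$, and each
$I^n/I^{n+1}$ is free abelian \cite{Fo}. Suppose that $c\neq0$ is a
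$2$-cycle of $\hat U$. Choose $n\ge0$ such that $c$ lies in $I^nC_2(\hat U)$
but not in $I^{n+1}C_2(\hat U)$. Then $c$ gives a non-zero element of the
kernel of
\[
1\otimes\partial:\ (I^n/I^{n+1})\otimes C_2(U)\lga
(I^n/I^{n+1})\otimes C_1(U).
\]
But $\partial$ is injective, because $U$ is a subcomplex of a contractible
$2$-complex. Hence $H_2(\hat U)=0$. Our sphere therefore lifts to a
null-homologous sphere in $\hat U$, whose image in $\tilde V$ is
null-homotopic by the Hurewicz theorem. This proves the claim.

Let $g:X'\lga X$ be a proper map such that $gf|X^1$ is properly homotopic to
the inclusion. This homotopy, together with $gf$ and the identity, defines a
proper map $X\times\{0,1\}\cup X^1\times[0,1]\lga X$. To extend it over
$X\times[0,1]$ we must fill in one sphere $z_k$ for each $2$-cell of $X$.
These spheres form a locally finite family. Take an exhaustion
$\emptyset=C_0\sub C_1\sub\cdots$, and fill in $z_k$ inside
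$X\ominus C_{n(k)}$, with $n(k)\le k$ as large as possible. This can be done
since $X$ is contractible. By the claim $n(k)\to\infty$, so the extended
homotopy is proper. The same argument applies to $fg$.
\end{proof}

\noindent{\bf 3. Choosing the $3$-manifold.}
Consider twelve groups: the groups $\Z$, $\Z^2$, $\F_2\times\Z$ and $\Z^3$,
and the eight free products of $\F_2$ with the members of a subset of
$\{\Z^2,\F_2\times\Z,\Z^3\}$. The first four are the fundamental groups of
\[
S^1\times D^2,\qquad T^2\times[0,1],\qquad \Sigma\times S^1,\qquad
T^3-{\rm int}\,B^3,
\]
where $\Sigma$ is a disk with two holes. Taking boundary connected sums, we
get for each of the twelve groups $H$ a compact $3$-manifold $M_H$ with
non-empty boundary and fundamental group $H$. It collapses onto a finite
$2$-complex $L_H$, which is aspherical for the seven groups not involving
$\Z^3$. Removing an open ball from the interior of $M_H$ gives a manifold
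$M_H^\circ\simeq L_H\vee S^2$. Our list consists of the twelve manifolds
$M_H^\circ$ and the seven aspherical manifolds $M_H$.

\begin{proof}[Proof of Proposition \ref{nosphere}]
If $G$ is finite, then $\tilde K$ is compact and homotopy equivalent to a
finite wedge of $2$-spheres, and hence to a $3$-ball with holes. So let $G$
be infinite.

We first show that $G$ is proper $2$-equivalent to one of the twelve groups
$H$. If $G$ is $2$-ended, it is quasi-isometric to $\Z$ and (A1) applies. If
$G$ is $1$-ended, we use (A3). Otherwise, let $G_1,\dots,G_k$ be the
$1$-ended vertex groups of a decomposition as in (A5), so that $G$ is
quasi-isometric to $\F_2*G_1*\cdots*G_k$. Each $G_i$ is of telescopic type,
by the converse in Proposition \ref{comb}. By (A3) and (A4) we may replace
each $G_i$ by one of $\Z^2$, $\F_2\times\Z$ and $\Z^3$, and by (A5) we may
then delete repeated factors.

If $\pi_2(K)\ne0$, then Lemma \ref{absorb} and (A4) give proper homotopy
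equivalences
\[
\tilde K\ \simeq\ \widetilde{K\vee S^2}\ \simeq\ \widetilde{L_H\vee S^2}\
\simeq\ \widetilde{M_H^\circ}.
\]

If $\pi_2(K)=0$, then $\tilde K$ is contractible. Any $1$-ended finitely
presented subgroup $J\le G$ then has cohomological dimension at most $2$,
and so is of type FP. Since $H^i(J;\Z J)=0$ for $i\le1$, we must have
$H^2(J;\Z J)\ne0$ \cite[Prop.~VIII.6.7]{Br}. By (A1), $J$ is not proper
$2$-equivalent to $\Z^3$. So the group $H$ found above does not involve
$\Z^3$, and $\tilde L_H$ is contractible. The complexes $\tilde K$ and
$\tilde L_H$ are proper $2$-equivalent, and both have property (F) by (A1)
and Lemma \ref{equiv}. Lemma \ref{aspherical} now gives proper homotopy
equivalences $\tilde K\simeq\tilde L_H\simeq\tilde M_H$.
\end{proof}

\section{Appendix}\label{appendix}

We gather here the definitions and the results from the literature used
above; see \cite{Geo} for background. Unless otherwise indicated, a
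\emph{complex} is a locally finite CW-complex of dimension at most $2$ whose
$2$-cells are attached along closed edge paths. Every finite $2$-dimensional
CW-complex is homotopy equivalent to a finite complex of this kind. A
homotopy equivalence between finite CW-complexes lifts to a proper homotopy
equivalence of their universal covers.

Let $X$ be a connected complex, $C_1\sub C_2\sub\cdots$ an exhaustion by
finite subcomplexes, and $\omega$ a proper ray. The \emph{fundamental
pro-group} $pro\text{-}\pi_1(X,\omega)$ is the tower
\[
\pi_1(X\ominus C_1)\longleftarrow\pi_1(X\ominus C_2)\longleftarrow\cdots,
\]
with base points moved along $\omega$. The complex $X$ is \emph{semistable}
if, for every $\omega$, this tower is Mittag-Leffler; that is, the images of
the later terms in any given term are eventually constant. A finitely
presented group $G=\pi_1(K)$, with $K$ finite, is of \emph{telescopic type}
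if $\tilde K$ is semistable and satisfies condition (iii) of Lemma
\ref{equiv}. Equivalently \cite{La05}, each of its fundamental pro-groups is
pro-isomorphic to a tower of finitely generated free groups with increasing
bases and projections as bonding maps. Finite groups satisfy this vacuously.

A proper cellular map $f:X\lga X'$ is a \emph{proper $2$-equivalence} if
there is a proper cellular map $g:X'\lga X$ such that the restrictions of
$gf$ and $fg$ to the $1$-skeleta are properly homotopic to the inclusions.
Two finitely presented groups are \emph{proper $2$-equivalent} if the
universal covers of some (equivalently, any) finite $2$-complexes with these
fundamental groups are so \cite{CLQRoy}.

\begin{itemize}
\item[(A1)] Proper $2$-equivalences preserve the ends, the fundamental
pro-groups and semistability, and proper $2$-equivalent groups have
isomorphic $H^2(G;\Z G)$ \cite[\S\S1--2]{CLQRoy}. Quasi-isometric finitely
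presented groups are proper $2$-equivalent \cite[Thm.~18.2.11]{Geo}. The
same proof shows that any two simply connected complexes with proper
cocompact cell-permuting actions of $G$ are proper $2$-equivalent. Indeed,
in such a complex loops of bounded length bound disks of bounded diameter.
So a quasi-isometry of the vertex sets, a quasi-inverse, and the required
homotopies can be extended cell by cell with uniform bounds.

\item[(A2)] The fundamental group of a finite graph of groups, with finitely
presented semistable vertex groups and finitely generated edge groups, is
semistable \cite{MT}.

\item[(A3)] A $1$-ended group of telescopic type is properly $3$-realizable
\cite{La05} and semistable, and hence is proper $2$-equivalent to $\Z^2$,
$\F_2\times\Z$ or $\Z^3$ \cite[\S5]{CLQRoy}.

\item[(A4)] Let $K$ and $L$ be finite $2$-complexes whose fundamental groups
$G$ and $H$ are infinite and proper $2$-equivalent. Then
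$\widetilde{K\vee S^2}$ and $\widetilde{L\vee S^2}$ are proper homotopy
equivalent. Moreover, $G*J$ and $H*J$ are proper $2$-equivalent for each
infinite finitely presented group $J$
\cite[Thm.~2.5 and Prop.~3.3]{CLQRoy}.

\item[(A5)] A finitely presented group is the fundamental group of a finite
graph of groups with finite edge groups, whose vertex groups are finitely
presented and have at most one end \cite{Du}. Two groups with infinitely
many ends are quasi-isometric if such decompositions of them have the same
set of quasi-isometry classes of $1$-ended vertex groups, counted without
multiplicity \cite[Thm.~0.4]{PW}.
\end{itemize}

\end{document}
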